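\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamondsuit$}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\mathbin{\hat\otimes}}

\begin{document}

\title[Hochschild homology of C$^*$-dynamical systems]{Hochschild homology of C$^*$-dynamical systems and Rieffel's deformations}
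\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ be the algebra of smooth vectors for an arbitrary action of $V=\R^d$ on a nuclear C$^*$-algebra. We prove a Hochschild-Kostant-Rosenberg theorem for $\A$: its Hochschild homology with coefficients in any Fr\'echet bimodule is computed by a Koszul complex and vanishes above degree~$d$. As a consequence, the Hochschild, cyclic and periodic cyclic homology of all Rieffel's deformations $\A_J$ are computed on one space of differential forms, built from the smooth crossed product $V\ltimes\A$, by a differential that is affine in~$J$.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to compute the Hochschild and cyclic homology of the smooth subalgebra $\A\subset A$ defined by an action of $V=\R^d$ on a nuclear C$^*$-algebra $A$, together with the homology of all its deformations~$\A_J$ in the sense of Rieffel~\cite{Ri}. Such algebras have served as noncommutative manifolds since the paper of Connes~\cite{C1}, but the existing computations concern special actions. For $d=0$ there is no higher Hochschild homology, by Haagerup's theorem that nuclear C$^*$-algebras are amenable~\cite{H1}. The noncommutative tori were treated by Connes~\cite{C2} and Nest~\cite{N2}. For crossed products and their generalizations there are exact sequences~\cite{N1,ENN,GG} and estimates of homological dimension~\cite{Ko} in terms of the coefficient algebra. For general actions, Neshveyev~\cite{Ne} constructed an isomorphism $\Theta_J\colon V\ltimes\A_J\to V\ltimes\A$ and deduced that periodic cyclic cohomology does not depend on~$J$; see~\cite{CTY} for an equivariant version and~\cite{Yam,Yas} for the approach through the Gauss-Manin connection. This compares the periodic theories without computing them, and it does not apply to Hochschild or cyclic homology, which do depend on~$J$.

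We show that, with no assumptions on the action, $H_n(\A,X)=0$ for all $n>d$ and all Fr\'echet bimodules~$X$, and that the remaining groups are the homology of a Koszul complex. For $X=\A$ the answer is as follows. Let $\delta_k$ be the generators of the action and $x_k$ the coordinates on~$V$. Let $\Omega^0$ be the quotient of $V\ltimes\A$ by the commutators with $\A$ and by the image of $\sum_kx_k\delta_k$. Then the cyclic mixed complex of $\A_J$ is quasi-isomorphic to $\Omega^0\otimes\Lambda(\theta_1,\dots,\theta_d)$, with
$$
b=-\sum_k\Big(x_k+\frac i\pi\sum_lJ_{kl}\delta_l\Big)\frac{\partial}{\partial\theta_k},\qquad B=\sum_k\delta_k\theta_k.
$$
For tori this reproduces the small denominators found by Connes. For free actions on compact spaces it identifies the Hochschild homology of the strict deformation with Poisson homology. For Rokhlin actions on algebras with a unique trace it gives the exterior algebra, and the theorem with coefficients shows that Rieffel's are the only infinitesimal deformations, up to coboundaries with values in the weak closure.

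The algebraic part of the argument uses familiar tools: Koszul resolutions, as in~\cite{C2}, and Hochschild chains twisted by group elements, as in~\cite{Br1,BG,GJ}. The new point is that the twisted complex has no higher homology. For a torus action one would try to prove this by averaging over the fixed point algebra. An action of $V$ need not have nonscalar fixed points, so we construct instead approximate diagonals for the elements with spectrum in a ball, with bounds that are polynomial in the radius. This takes up the first section.

\bigskip

\section{Local diagonals}

Throughout, $A$ is a nuclear C$^*$-algebra with a continuous action $\alpha$ of $V=\R^d$. We assume that $A$ is unital; otherwise one applies the results to the unitization. The algebra $\A$ of smooth vectors has the seminorms $\|\delta^\mu(a)\|$, $\mu\in\Z_+^d$. We write $\ho$ for the completed projective tensor product, $\|\cdot\|_\pi$ for the projective norm, $m$ for multiplication, and $e(t)$ for $e^{2\pi it}$. The topology of $\A\ho\A$ is defined by the seminorms $\|(\delta^\mu\otimes\delta^\nu)(\xi)\|_\pi$, since $\delta^\mu(1-\sum_k\delta_k^2)^{-N}$ is bounded on $A$ for $2N>|\mu|$.

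Let $A_R\subset\A$ be the space of elements with Arveson spectrum in the closed ball of radius~$R$. For $g\in L^1(V)$ put $\alpha_g=\int g(x)\alpha_x\,dx$ and $g_R(x)=R^dg(Rx)$. By the Cauchy-Schwarz inequality, for every positive integrable function $w$ we have
\begin{equation}\label{eCS}
\alpha_g(a)^*\alpha_g(a)\le\Big(\int\frac{|g|^2}{w}\Big)\alpha_w(a^*a),\qquad
\Big\|\sum_j\alpha_g(a_j)\alpha_g(a_j)^*\Big\|\le\|g\|_1^2\Big\|\sum_ja_ja_j^*\Big\|.
\end{equation}
We fix three functions on $V$. The first is a real even Schwartz function $\chi$ such that $0\le\hat\chi\le1$, $\hat\chi=1$ near the closed unit ball, and $\hat\chi$ is supported in the ball of radius~$2$. Thus $\alpha_{\chi_R}$ is the identity on~$A_R$. The second is a Schwartz function $\psi$ with $\psi(0)=1$ and $\hat\psi$ supported in the unit ball. The third is the probability density $\rho(x)=\prod_k\pi^{-1}(1+x_k^2)^{-1}$, which satisfies $\rho*\rho\le2^d\rho$.

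The following condition will be used only to show that certain subspaces are closed. Call $\alpha$ \emph{balanced} if there is $\kappa\ge1$ such that, for all $R\ge1$ and every finite family $c_l\in A_R$ with $\sum c_lc_l^*\le1$, there is a finite family $c'_j\in A_\kappa$ with
$$
\sum_jc'_jc_j'^*\le1\quad\text{and}\quad\sum_lc_l^*c_l\le\kappa R^\kappa\sum_jc_j'^*c'_j.
$$
Every action on a commutative algebra is balanced: take $c'=1$. An action is also balanced if for every $p\in V$ there is an element $w_p$, within distance $1/2$ of a unitary, with spectrum in the ball of radius~$2$ around~$p$. Indeed, a partition of unity by translates of one function splits $c_l$ into $O(R^d)$ pieces $c_{l,p}$ with spectrum at bounded distance from $p\in\Z^d$, and by \eqref{eCS} a multiple of the family $w_p^*c_{l,p}$ has the required properties.

We will use two theorems of Haagerup. The first is that a nuclear C$^*$-algebra $N$ is amenable~\cite{H1}. Equivalently~\cite{Jo}, there is a $\|\cdot\|_\pi$-bounded net of tensors $D\in N\otimes N$ such that $\|cD-Dc\|_\pi\to0$ and $m(D)c\to c$ for all $c\in N$. The second is the noncommutative Grothendieck inequality~\cite{H2}, in the form
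\begin{equation}\label{eGT}
\Big\|\sum_ja_j\otimes b_j^*\Big\|_\pi^2\le\Big(\Big\|\sum_ja_ja_j^*\Big\|+\Big\|\sum_ja_j^*a_j\Big\|\Big)\Big(\Big\|\sum_jb_jb_j^*\Big\|+\Big\|\sum_jb_j^*b_j\Big\|\Big).
\end{equation}
Here, and for the families $(a_j)$ and $(b_j)$ below, sums may be replaced by integrals of norm square-integrable families.

Our construction will control $\sum a_ja_j^*$ but not $\sum a_j^*a_j$. We repair this by inserting a tensor, using the operation
$$
(a\otimes b)\star(u\otimes v)=au\otimes vb.
$$
The map $\xi\mapsto\xi\star\sigma$ is a bimodule map, and it preserves $m(\xi)$ if $m(\sigma)=1$. Given $T\ge0$, we say that a family $(a_j)$ is \emph{$T$-bounded} if $\sum a_ja_j^*\le1$ and $\sum a_j^*a_j\le T$.

\begin{lemma}\label{lsym}
Let $R\ge1$, let $c_1,\dots,c_r\in A_R$ satisfy $\sum c_lc_l^*\le1$, and put $T=1+\alpha_{\rho_R}(\sum c_l^*c_l)$. Then there is $\sigma\in\A\ho\A$ with $m(\sigma)=1$ such that
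$$
\Big\|\sum_j(a_j\otimes b_j^*)\star(\delta^\mu\otimes\delta^\nu)(\sigma)\Big\|_\pi\le C_{\mu\nu}R^{|\mu|+|\nu|}
$$
for all $T$-bounded families $(a_j)$ and $(b_j)$. The constants depend only on $d$, $\mu$ and $\nu$.
\end{lemma}

The tensor $\sigma$ is modelled on Petz's recovery map~\cite{Pe}. We use the semigroup $e^{-sT}$ in place of $T^{-1/2}$, so that the bounds on derivatives do not involve $\|T\|$.

\bp
By rescaling the action we may assume $R=1$. Add $c_0=1$ to the family, so that $T=\alpha_\rho(\sum_lc_l^*c_l)$. Let $z$ range over a ball around $0$ in $\C^d$ so small that $\operatorname{Re}\rho(x-z)\ge\rho(x)/2$ for all $x\in V$. The analytic continuation $T_z=\alpha_z(T)=\alpha_{\rho(\cdot-z)}(\sum_lc_l^*c_l)$ satisfies $T_z+T_z^*\ge T\ge1$. Hence $\|e^{-sT_z}\|\le e^{-s/2}$ for $s\ge0$. Integrating the derivatives in $s$ of $e^{-sT_z}e^{-sT_z^*}$ and $e^{-sT_z^*}e^{-sT_z}$, we get
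\begin{equation}\label{eenergy}
\int_0^\infty e^{-sT_z}Te^{-sT_z^*}ds\le1,\qquad\int_0^\infty e^{-sT_z^*}Te^{-sT_z}ds\le1.
\end{equation}
We also have $\alpha_z(c_l)=\alpha_{\chi(\cdot-z)}(c_l)$, and the functions $\chi(\cdot-z)$ form a bounded set in the Schwartz space. Therefore \eqref{eCS} and $\rho*\rho\le2^d\rho$ give
\begin{equation}\label{ecl}
\sum_l\int\alpha_{x+z}(c_l)^*\alpha_{x+z}(c_l)\rho(x)dx\le CT,\qquad
\sum_l\int\alpha_{x+z}(c_l)\alpha_{x+z}(c_l)^*\rho(x)dx\le C,
\end{equation}
where $C$ depends only on $d$.

Put $u(z)=e^{-sT_z}\alpha_{x+\bar z}(c_l)^*$. This is a holomorphic function of $z$ depending on the parameters $(s,x,l)$, which we integrate against $ds\,\rho(x)dx$ and the counting measure. Define
$$
\sigma_{z,w}=2\int u(z)\otimes u(\bar w)^*,\qquad\sigma=\sigma_{0,0}.
$$
For real $z$ we have $u(z)=\alpha_z(u(0))$. It follows that the integral defining $\sigma$ converges in $\A\ho\A$, and that $\sigma_{z,w}$ is the analytic continuation of $(\alpha_z\otimes\alpha_w)(\sigma)$. Moreover, $m(\sigma)=2\int_0^\infty e^{-sT}Te^{-sT}ds=1$.

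Let $(a_j)$ be $T$-bounded. The first inequalities in \eqref{ecl} and \eqref{eenergy} give $\int u(z)u(z)^*\le C$, and the second ones give $\int u(z)^*Tu(z)\le C$. Hence
$$
\sum_j\int a_ju(z)u(z)^*a_j^*\le C,\qquad\sum_j\int u(z)^*a_j^*a_ju(z)\le C.
$$
The same holds for the family $b_ju(\bar w)$. By \eqref{eGT} we get $\|\sum_j(a_j\otimes b_j^*)\star\sigma_{z,w}\|_\pi\le2C$, and Cauchy's estimates finish the proof.
\ep

Consider now the spaces $\E_n=\A^{\hat\otimes(n+1)}$, $n\ge0$. They form a graded algebra $\E$ under the product
$$
(a_0\otimes\dots\otimes a_n)(b_0\otimes\dots\otimes b_k)=a_0\otimes\dots\otimes a_nb_0\otimes\dots\otimes b_k.
$$
With $\eps=1\otimes1$, an elementary tensor is $a_0\eps a_1\cdots\eps a_n$. Let $\partial$ be the odd derivation with $\partial\A=0$ and $\partial\eps=1$, that is, the bar differential. Let $\B$ be the smooth crossed product of $\E$ by the diagonal action. Thus $\B_n$ is the space $S(V;\E_n)$ of Schwartz functions, and we think of $f\in\B$ as $\int f(x)\lambda_xdx$, where $\lambda_xu=\alpha_x(u)\lambda_x$. Then $\E\oplus\B$ is a differential graded algebra, with $\partial$ and $\alpha$ acting pointwise on~$\B$, and $\B_0=V\ltimes\A$. By $\|f\|$, for $f\in\B_0$, we mean the norm in the C$^*$-crossed product $V\ltimes A$.

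Put $p_n=\chi_{4^n}\in\B_0$ and $\cS_n=p_n\B_0p_n$ for $n\ge0$. The $p_n$ are positive contractions. For $u\in\E\oplus\B$, comparing the Fourier supports in $x$ of the two sides of $\lambda_xup_n=\alpha_x(u)\lambda_xp_n$, we get
\begin{equation}\label{eprop}
p_{n+1}up_n=up_n\ \ \text{if the spectrum of $u$ lies in the ball of radius $2\cdot4^n$.}
\end{equation}
Similarly, every $f\in\cS_n$ takes values in $A_{4^{n+1}}$, and $\hat f$ is supported in the ball of radius $2\cdot4^n$. Since $f=p_{n+1}fp_{n+1}$, the value $f(0)$ is the matrix coefficient of $f$ at the vector $p_{n+1}\otimes1$ in the regular representation on the Hilbert module $L^2(V)\otimes A$. Applying this to $f\lambda_{-x}$, we obtain
\begin{equation}\label{eval}
\|f(x)\|\le4^{(n+1)d}\|\chi\|_2^2\,\|f\|\ \ \text{for}\ \ f\in\cS_n,\ x\in V.
\end{equation}

For $\sigma\in\A\ho\A$ with $m(\sigma)=1$ define an $\A$-bimodule map
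$$
\Phi_\sigma\colon\B_0\otimes\B_0\to\B_1\ \ \text{by}\ \ \Phi_\sigma(f\otimes g)(v)=\psi(v)\,(f\eps g)(v)\star\sigma.
$$
Right multiplication by $p_n$ is ordinary convolution, and pointwise multiplication $f\mapsto\psi\cdot f$ moves Fourier supports by at most~$1$. Hence
\begin{equation}\label{ePhi}
\partial\Phi_\sigma(t)=\psi\cdot m(t),\qquad\Phi_\sigma(t)p_n=\Phi_\sigma(tp_{n+1})p_n,\qquad(\psi\cdot p_{n+1})p_n=p_n.
\end{equation}
Recall that the Haagerup norm $\|t\|_h$ is the infimum of $\|\sum f_jf_j^*\|^{1/2}\|\sum g_jg_j^*\|^{1/2}$ over all decompositions $t=\sum f_j\otimes g_j^*$. If $t$ lies in the algebraic tensor product of two subspaces, the infimum is attained within these subspaces~\cite[Section~9.2]{ER}.

\begin{lemma}\label{lloc}
For every continuous seminorm $q$ on $\B_1$ there is a constant $C_q$ with the following property. Given $n\ge0$ and finitely many tensors $t_i\in\cS_n\otimes\cS_n$ with $\sum_i\|t_i\|_h\le1$, there is $\sigma$ such that
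$$
q(\Phi_\sigma(t_i))\le C_q^{n+1}\ \ \text{for all $i$ and $q$.}
$$
If $\alpha$ is balanced and such collections are given for finitely many distinct $n$, then one $\sigma$ can be used for all of them.
\end{lemma}

\bp
We write $C$ for constants independent of $n$ and of the tensors. Put $R=4^{n+1}$. Write $t_i=\sum_jf_{ij}\otimes g_{ij}^*$, with $f_{ij},g_{ij}\in\cS_n$, in such a way that $\sum_fff^*\le2$, where $f$ runs through all the $f_{ij}$ and~$g_{ij}$. By \eqref{eval},
$$
\sum_f\int f(x)f(x)^*dx=\sum_f(ff^*)(0)\le C^{n+1}.
$$
Put $Q=\sum_f\int f(x)^*f(x)dx$. Taking Riemann sums and normalizing, we find finitely many $c_l\in A_R$ with $\sum c_lc_l^*\le1$ and $Q\le C^{n+1}(1+\sum c_l^*c_l)$. Apply Lemma~\ref{lsym} to this family, with radius $R_0=R$. In the balanced case apply it instead, with radius $R_0=\kappa$, to the union over $n$ of the corresponding families $2^{-n-1}c'_j$. In either case we get $\sigma$ and $T$ with $\alpha_{\rho_{R_0}}(Q)\le C^{n+1}T$.

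On $A_R$ we have $\alpha_v\delta^\mu=\alpha_h$, where $h$ is, up to sign, the derivative of order $\mu$ of $\chi_R(\cdot-v)$. This function satisfies
$$
\|h\|_1\le C_\mu^{n+1},\qquad\int|h|^2/\rho_{R_0}\le C_\mu^{n+1}(1+|v|)^{2d}.
$$
So by \eqref{eCS}, after enlarging $C_\mu$, the family $(\alpha_v\delta^\mu(f(x)))_{f,x}$ becomes $T$-bounded when divided by $C_\mu^{n+1}(1+|v|)^d$. Now
$$
\xi(v):=\sum_j(f_{ij}\eps g_{ij}^*)(v)=\sum_j\int f_{ij}(x)\otimes\alpha_v(g_{ij}(x-v))^*dx.
$$
The Leibniz rule and Lemma~\ref{lsym} give
$$
\|(\delta^\mu\otimes\delta^\nu)(\xi(v)\star\sigma)\|_\pi\le C_{\mu\nu}^{n+1}(1+|v|)^{2d}.
$$
The function $v\mapsto\xi(v)\star\sigma$ equals its convolution with $p_{n+1}$, so its derivatives satisfy bounds of the same form. Multiplying by $\psi$, we get the lemma.
\ep

We can now construct the local diagonals.

\begin{proposition}\label{pdiag}
There is a net, indexed by $i$, of sequences $\omega_n=\omega_n^i\in\eps+\B_1$, $n\ge0$, such that
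\begin{itemize}
\item[(i)] $\partial\omega_n=1$, and the spectrum of $\omega_n$ lies in the ball of radius $2$;
\item[(ii)] for every continuous seminorm $q$ there is $C$ with $q(\omega_n^i-\eps)\le C^{n+1}$ for all $n$ and $i$;
\item[(iii)] $\lim_i[a,\omega_n^i]p_n=0$ in $\B_1$ for all $n$ and $a\in A_{4^n}$.
\end{itemize}
If $\alpha$ is balanced, we can also arrange that
\begin{itemize}
\item[(iv)] $\lim_i(\omega^i_{n+1}-\omega^i_n)p_n=0$ for all $n$.
\end{itemize}
\end{proposition}

\bp
We first solve a similar problem in the Haagerup norm. We claim that there is $K$ such that, given $N$ and a finite set $F\subset\bigcup_RA_R$, there are $D_k\in\cS_k\otimes\cS_k$, $1\le k\le N+4$, with $\|D_k\|_h\le K$, for which the numbers
\begin{equation}\label{eerr}
\|[a,D_k]p_{k-1}\|_h,\qquad\|(D_{k+1}-D_k)p_{k-1}\|_h,\qquad\|m(D_k)p_{k-1}-p_{k-1}\|,
\end{equation}
where $k\le N+3$ and $a\in F\cap A_{4^{k-1}}$, are as small as we wish.

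The algebra $V\ltimes A$ is nuclear. Let $D=\sum_jx_j\otimes y_j\in\B_0\otimes\B_0$ be far out in a bounded approximate diagonal for it, and then let $\eta>0$ be small. Starting from $u_0=0$, define inductively
\begin{gather*}
z_{kj}=(1-u_{k-1})^{1/2}y_jp_k,\qquad z_k=\sum_jz_{kj}z_{kj}^*,\\
w_{kj}=(1-u_{k-1})^{1/2}(z_k+\eta)^{-1/2}z_{kj},\qquad u_k=u_{k-1}+\sum_jw_{kj}w_{kj}^*.
\end{gather*}
Then $w_{kj}\in(V\ltimes A)p_k$ and $1-u_k=\eta(1-u_{k-1})^{1/2}(z_k+\eta)^{-1}(1-u_{k-1})^{1/2}$. Hence
\begin{equation}\label{eu}
u_{k-1}\le u_k\le1,\qquad\|(1-u_k)^{1/2}y_jp_k\|^2\le\eta.
\end{equation}
Put $D^{(k)}=D\star\sum_{l\le k}\sum_jw_{lj}\otimes w_{lj}^*$ and $D_k=p_kD^{(k)}p_k$. Since $u_k\le1$, this insertion is a contraction from $\|\cdot\|_\pi$ to $\|\cdot\|_h$. Therefore $\|D_k\|_h\le\|D\|_\pi$ and $\|[D^{(k)},c]\|_h\le\|[D,c]\|_\pi$. Writing $p=p_{k-1}$, by \eqref{eprop} we have
\begin{align*}
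[a,D_k]p&=ap_k[D^{(k)},p]-p_k[D^{(k)},ap],\\
(D_{k+1}-D_k)p&=p_{k+1}(D^{(k+1)}-D^{(k)})p+(p_{k+1}-p_k)[D^{(k)},p],\\
m(D_k)p&=p_km(D)p-\sum_jp_kx_j(1-u_k)y_jp.
\end{align*}
By \eqref{eu}, both $\|(D^{(k+1)}-D^{(k)})p\|_h$ and the norm of the last sum are at most $\eta^{1/2}\sum_j\|x_j\|$. So the numbers \eqref{eerr} are small. Approximating $w_{kj}$ by elements of $\B_0p_k$, we get the claim.

The net is indexed by the triples $(N,F,\gamma)$ with $\gamma>0$. For such a triple choose $D_k$ so that the sum of all the numbers \eqref{eerr} is less than $\gamma/2$. For $n\le N$ and $k=n+3$ apply Lemma~\ref{lloc} to the tensors
$$
(2K)^{-1}D_k,\qquad\gamma^{-1}[a,D_k]p_{k-1}\ \ (a\in F\cap A_{4^n}),\qquad\gamma^{-1}(D_{k+1}-D_k)p_{k-1},
$$
which lie in $\cS_{k+1}\otimes\cS_{k+1}$. We get tensors $\sigma_n$, all equal in the balanced case. Put $v_n=\Phi_{\sigma_n}(D_{n+3})$ for $n\le N$, and $v_n=0$ for $n>N$. Then $q(v_n)\le C^{n+1}$ uniformly along the net, and \eqref{ePhi} gives
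\begin{equation}\label{ev}
[a,v_n]p_{n+1}\to0\ \ (a\in A_{4^n}),\qquad(1-\partial v_n)p_{n+1}\to0.
\end{equation}
For the second limit we use that $f\mapsto\psi\cdot f$ is continuous from $(\cS_k,\|\cdot\|)$ to $\B_0$, by \eqref{eval} and Bernstein's inequality. In the balanced case we also get $(v_{n+1}-v_n)p_{n+1}\to0$.

By boundedness, the first limit in \eqref{ev} is uniform on compact subsets of $A_{4^n}$. So all these properties persist when $v_n$ is replaced by $\alpha_\chi(v_n)$, whose spectrum lies in the ball of radius~$2$. After this replacement put
$$
\omega_n=v_n+\eps(1-\partial v_n).
$$
Properties (i), (ii) and (iv) are then clear, and (iii) follows from \eqref{ev} and $ap_n=p_{n+1}ap_n$.
\ep

\bigskip

\section{Hochschild homology}

Let $X$ be a unital Fr\'echet $\A$-bimodule. By $H_*(\A,X)$ we mean the homology of the Hochschild complex $X\ho\A^{\hat\otimes n}$, and by $H^*(\A,X^*)$ the cohomology of its continuous dual. We never pass to Hausdorff quotients.

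Consider the twisted complex $C_n(X)=S(V;X\ho\A^{\hat\otimes n})$, whose differential at the point $x\in V$ is
\begin{align*}
b(t\otimes a_1\otimes\dots\otimes a_n)={}&ta_1\otimes a_2\otimes\dots\otimes a_n+\sum_{j=1}^{n-1}(-1)^jt\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_n\\
&+(-1)^n\alpha_{-x}(a_n)t\otimes a_1\otimes\dots\otimes a_{n-1}.
\end{align*}
Put $X^\natural=C_0(X)/bC_1(X)$.

\begin{theorem}\label{tmain}
The complex $C_*(X)$ is exact in all positive degrees. If $\alpha$ is balanced, then in addition $X^\natural$ is Hausdorff.
\end{theorem}

\bp
The $\A$-bimodule $\B_{n+1}$ is free on $S(V;\A^{\hat\otimes n})$, and its tensor product with $X$ over $\A\ho\A^{\rm op}$ is $C_n(X)$. At the point $x$ the identification is
$$
t\otimes(a_0\otimes\dots\otimes a_{n+1})\mapsto\alpha_{-x}(a_{n+1})ta_0\otimes a_1\otimes\dots\otimes a_n,
$$
and it turns $\partial$ into $b$. For a homogeneous element $u\in\E\oplus\B$ define bimodule maps on $\B_{n+1}\cong\E_n\ho\B_0$ by
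$$
L_u(\xi\eps f)=\xi\eps uf\ \ (n\ge0),\qquad M_u(\zeta\eps a\eps f)=\zeta\eps[a,u]f\ \ (n\ge1),
$$
where $\xi\in\E_n$, $\zeta\in\E_{n-1}$, $a\in\A$ and $f\in\B_0$. We use the same symbols for the induced maps on $C_*(X)$. For $\xi=\zeta\eps a$ we have
\begin{align*}
\partial L_u(\xi\eps f)&=(\partial\xi)\eps uf+(-1)^n\zeta\eps auf-(-1)^n\xi\eps(\partial u)f,\\
L_u\partial(\xi\eps f)&=(\partial\xi)\eps uf+(-1)^n\zeta\eps uaf.
\end{align*}
Therefore
\begin{equation}\label{ehom}
bL_u-L_ub=(-1)^n(M_u-L_{\partial u})\ \ \text{on}\ \ C_n(X),\ n\ge1.
\end{equation}

Let $z\in C_n(X)$, $n\ge1$, be a cycle, and let $\omega_k$ be as in Proposition~\ref{pdiag}. For $u=\omega_N$ identity \eqref{ehom} gives $z=M_{\omega_N}z-(-1)^nbL_{\omega_N}z$. For $u=\omega_k\omega_{k+1}$ we have $\partial u=\omega_{k+1}-\omega_k$, and applying $b$ to \eqref{ehom} we get $bM_uz=bL_{\omega_{k+1}}z-bL_{\omega_k}z$. Hence
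\begin{equation}\label{etel}
z=M_{\omega_N}z-(-1)^nb\Big(L_{\omega_0}z+\sum_{k<N}M_{\omega_k\omega_{k+1}}z\Big).
\end{equation}

Let $u_k=u_k^i$ stand for either $\omega_k$ or $\omega_k\omega_{k+1}$. We claim that for every continuous seminorm $q$ there are continuous seminorms $q_1,q_2$ such that
\begin{equation}\label{erapid}
\limsup_iq([a,u_k^i]f)\le2^{-k}q_1(a)q_2(f)\ \ \text{for all}\ \ k\ge0,\ a\in\A,\ f\in\B_0.
\end{equation}
For $k=0$ this follows from (ii). For $k\ge1$ put $a'=\alpha_{p_{k-1}}(a)\in A_{4^k}$ and $f'=p_{k-1}f$. The function $\chi$ has integral $1$ and vanishing higher moments. So by Taylor's formula, for any $C>1$, the maps $a\mapsto C^k(a-a')$ and $f\mapsto C^k(f-f')$ are equicontinuous in~$k$. By (ii) the seminorms of $u_k^i$ grow at most exponentially in $k$, uniformly in~$i$. It follows that $[a,u_k^i]f-[a',u_k^i]f'$ satisfies the required bound for all~$i$. It remains to see that $[a',u_k^i]f'\to0$ for fixed~$k$. For $u_k=\omega_k$ this follows from (iii), as $f'=p_kf'$. In the other case, by (i) and \eqref{eprop},
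$$
[a',\omega_k\omega_{k+1}]f'=[a',\omega_k]p_k\,\omega_{k+1}f'+\omega_k\,[a',\omega_{k+1}]p_{k+1}f',
$$
which tends to zero by (ii) and (iii). This proves \eqref{erapid}.

For a continuous seminorm $q$ on chains, the function $z\mapsto\limsup_iq(M_{u_k^i}z)$ is a continuous seminorm on $C_n(X)$, by~(ii). Inequality \eqref{erapid} bounds it on elementary tensors. By the definition of the projective topology there is then a continuous seminorm $q'$, independent of $k$, such that
\begin{equation}\label{eM}
\limsup_iq(M_{u_k^i}z)\le2^{-k}q'(z)\ \ \text{for all}\ \ z\in C_n(X).
\end{equation}
In \eqref{etel} take first $N$ and then $i$ large. We see that for every $q$ there is a continuous seminorm $q''$ such that every cycle $z$ with $q''(z)<1$ is a limit of boundaries $bw$ with $q(w)\le1$. Thus the map $b$ from $C_{n+1}(X)$ to the Fr\'echet space of $n$-cycles is almost open. By the Banach-Schauder lemma it is surjective.

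Assume now that $\alpha$ is balanced. Splitting $f$ as above and using (iv), we get $\limsup_iq((\omega_{k+1}-\omega_k)f)\le2^{-k}q_2(f)$. Summing over $k$, we conclude that $\limsup_iq(L_{\omega_N}z)\le q'(z)$ on $C_0(X)$, with $q'$ independent of~$N$. If $z=bw$ with $w\in C_1(X)$, then by \eqref{ehom}
$$
z=bM_{\omega_N}w-bL_{\omega_N}z.
$$
Together with \eqref{eM} this shows that $b$ is almost open as a map into the closure of $bC_1(X)$. Hence it maps onto this closure.
\ep

Let $\Lambda$ be the exterior algebra on generators $\theta_1,\dots,\theta_d$ of degree one, and put $\iota_k=\partial/\partial\theta_k$. Multiplication by the coordinate $x_k$ commutes with $b$, so it acts on $X^\natural$. Put $\iota_x=\sum_kx_k\iota_k$.

\begin{theorem}\label{tHKR}
For every action of $\R^d$ on a nuclear C$^*$-algebra and every Fr\'echet $\A$-bimodule $X$ we have
$$
H_*(\A,X)\cong H_*(X^\natural\otimes\Lambda,\iota_x).
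$$
In particular, $H_n(\A,X)=0$ for $n>d$, and $H^n(\A,X^*)=0$ for $n>d+1$. If $\alpha$ is balanced, then $H^*(\A,X^*)$ is the cohomology of the dual of $X^\natural\otimes\Lambda$, so it vanishes above degree $d$ as well.
\end{theorem}

\bp
Equip the graded tensor product $C_*(X)\otimes\Lambda$ with the differential $b-\iota_x$, and consider the chain maps
\begin{equation}\label{ezig}
X\ho\A^{\hat\otimes*}\longleftarrow C_*(X)\otimes\Lambda\longrightarrow X^\natural\otimes\Lambda.
\end{equation}
The left one sets $x=0$ and $\theta=0$. It is a quasi-isomorphism, because the sequence $0\to S(\R)\xrightarrow{x}S(\R)\to\C\to0$ is split exact, so that $(S(V;Y)\otimes\Lambda,\iota_x)$ is a resolution of $Y$ for every Fr\'echet space~$Y$. The right one is a quasi-isomorphism by Theorem~\ref{tmain}.

If a complex of Fr\'echet spaces is exact in degrees $n$ and $n-1$, then its dual is exact in degree $n$, by the open mapping and Hahn-Banach theorems. Applied to the Hochschild complex, this gives the vanishing of cohomology for $n>d+1$. In the balanced case we apply it to the cones of the maps~\eqref{ezig}.
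\ep

The bound $d$ is attained for $\A=C^\infty(\T^d)$. Some assumption on $A$ is needed, since for $d=0$ the last assertion says that $A$ is amenable, which forces nuclearity~\cite{C0}.

\bigskip

\section{Cyclic homology of deformations}

Let $J$ be a real skew-symmetric $d\times d$ matrix. The algebra $\A_J$ is the space $\A$ with the product $m\circ F_J$, where $F_J$ is the continuous operator on $\A\ho\A$ given by the oscillatory integral
$$
F_J=\int_{V\times V}(\alpha_{Jx}\otimes\alpha_y)\,e(x\cdot y)dx\,dy.
$$
It is the algebra of smooth vectors for the same action on its C$^*$-completion $A_J$ \cite[Theorem~7.1]{Ri}. By~\cite{Ne}, the operator
$$
\Theta_J(f)(x)=\int_V\alpha_{Jy}(\hat f(y))e(x\cdot y)dy
$$
on $S(V;\A)$, which has inverse $\Theta_{-J}$, extends to an isomorphism $V\ltimes A_J\cong V\ltimes A$. So $A_J$ is nuclear, by Takai duality, and Theorem~\ref{tmain} applies to it. We will see that the spaces $\A_J^\natural$ and $\A^\natural$ are identified by the square $\Theta_{2J}$ of this operator.

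The space $bC_1(\A)\subset V\ltimes\A$ is the image of the commutator map $\A\ho(V\ltimes\A)\to V\ltimes\A$, and we denote it by $[\A,V\ltimes\A]$. Put $\delta_x=\sum_kx_k\delta_k$ and define
$$
\Omega^0=(V\ltimes\A)\big/\big([\A,V\ltimes\A]+\delta_x(V\ltimes\A)\big),\qquad\Omega=\Omega^0\otimes\Lambda.
$$
On $\Omega$ consider the operators
$$
b_J=-\iota_x-\frac i\pi\sum_{k,l}J_{kl}\delta_l\iota_k,\qquad\dd=\sum_k\delta_k\theta_k.
$$
They have square zero and anticommute, so $(\Omega,b_J,\dd)$ is a mixed complex.

\begin{theorem}\label{tcyc}
For every $J$, the mixed complex of continuous Hochschild chains of $\A_J$ is quasi-isomorphic to $(\Omega,b_J,\dd)$. Hence the latter computes $HH_*(\A_J)$, $HC_*(\A_J)$ and $HP_*(\A_J)$. If the action on $A$ is balanced, then $\Omega$ is a Fr\'echet space, and the dual mixed complex computes $HH^*(\A_J)$, $HC^*(\A_J)$ and $HP^*(\A_J)$.
\end{theorem}

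\bp
Consider first $J=0$. Replace $C_*(\A)$ by the normalized complex $\bar C_*$, which has the same homology. It carries the twisted Connes operator
$$
B(a_0\otimes\dots\otimes a_n)=\sum_{j=0}^n(-1)^{nj}\,1\otimes\alpha_{-x}(a_{n-j+1}\otimes\dots\otimes a_n)\otimes a_0\otimes\dots\otimes a_{n-j}.
$$
We have $B^2=0$ and $bB+Bb=1-\alpha_{-x}$, where $\alpha$ acts diagonally, see~\cite{GJ}. Put $E=\int_0^1\alpha_{-sx}ds$ and $E'=\int_0^1(1-s)\alpha_{-sx}ds$, so that
$$
\delta_xE=1-\alpha_{-x},\qquad\delta_xE'=1-E.
$$
Since $\iota_x\dd+\dd\iota_x=\delta_x$, the operators $b-\iota_x$ and $B+E\dd$ make $\bar C_*\otimes\Lambda$ a mixed complex. The quasi-isomorphisms \eqref{ezig} become morphisms from it to the normalized mixed complex of $\A$ and to $(\A^\natural\otimes\Lambda,-\iota_x,E\dd)$.

On $\A^\natural$ we have $\alpha_{-x}=1$, hence $\delta_xE=0$ and $E(1-E)=0$. Thus $E$ is an idempotent with kernel $\delta_x\A^\natural$. On this kernel $\delta_xE'=1$, so $E'\dd$ contracts the complex $(\ker E\otimes\Lambda,\iota_x)$. Therefore the quotient map to $(\Omega,b_0,\dd)$ is a quasi-isomorphism. If $\A^\natural$ is Hausdorff, then so is $\Omega^0=\A^\natural/\ker E$, and we can dualize as in the proof of Theorem~\ref{tHKR}.

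For general $J$ we apply this to $A_J$ and transport the result by $\Theta_{2J}$. This operator commutes with the $\delta_k$, and integration by parts gives
$$
\Theta_{2J}\,x_k=\Big(x_k+\frac i\pi\sum_lJ_{kl}\delta_l\Big)\Theta_{2J}.
$$
As $J$ is skew-symmetric, it also commutes with $\delta_x$. So it remains to prove that
\begin{equation}\label{ecomm}
\Theta_{2J}([\A_J,V\ltimes\A_J])=[\A,V\ltimes\A].
\end{equation}
Define $\tau$ on $S(V;\A\ho\A)$ by $\tau(t\otimes a)=\alpha_{-x}(a)\otimes t$. The two commutator spaces are the images of $mF_J(1-\tau)$ and $m(1-\tau)$. Define $\Theta_{2J}$ on $S(V;\A\ho\A)$ using the diagonal action, and put $U=\Theta_{2J}F_J$. Since $\Theta_{2J}mF_J=mU$, it suffices to show that $U$ is invertible and commutes with~$\tau$.

The functions $x\mapsto\int h(x,y,z)\,\alpha_y(t)\otimes\alpha_z(a)\,dy\,dz$, with $h\in S(V^3)$ and $t,a\in\A$, span a dense subspace. In terms of the Fourier transform $g(x,p,q)$ of $h$ in the last two variables, our operators act by
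\begin{gather*}
F_Jg=e(-p\cdot Jq)g,\qquad(\Theta_{2J}g)(x,p,q)=g(x+2J(p+q),p,q),\\
(\tau g)(x,p,q)=e(x\cdot p)g(x,q,p),
\end{gather*}
where $\tau$ also interchanges $t$ and $a$. Hence $F_J^{-1}=F_{-J}$, and both $U\tau g$ and $\tau Ug$ are equal to $e(x\cdot p+p\cdot Jq)\,g(x+2J(p+q),q,p)$. This proves \eqref{ecomm}.
\ep

Combining Theorem~\ref{tHKR} with Connes' periodicity sequence, we get the following.

\begin{corollary}
For every action and every $J$ we have $HP_n(\A_J)\cong HC_n(\A_J)$ for $n\ge d$, and every class in $HP^*(\A_J)$ of given parity is represented by a cyclic cocycle of degree $d$ or $d+1$.
\end{corollary}

The invariance of the periodic theory is visible directly in Theorem~\ref{tcyc}. The nilpotent operator $\Pi=\frac1{2\pi i}\sum_{k,l}J_{kl}\iota_k\iota_l$ satisfies $[\Pi,\dd]=b_J-b_0$ and commutes with $b_0$ and~$b_J$, so
$$
b_J+\dd=e^\Pi(b_0+\dd)e^{-\Pi}.
$$
Thus deformation leaves the periodic complex unchanged up to isomorphism, and only moves its filtration by degree by the operator~$e^\Pi$.

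\smallskip

We finish with three computations. In all of them the action is balanced, so $\Omega^0$ is determined by its continuous functionals.

\begin{example}
Let $V$ act on $A=C(\T^d)$ by translations. The space $[\A,V\ltimes\A]$ is the closed ideal of $S(V\times\T^d)$ generated by the functions $1-e(x_j)$, so it consists of the functions vanishing for $x\in\Z^d$. Expanding in Fourier series, we identify $\Omega^0$ with the rapidly decreasing functions on
$$
\{(l,k)\in\Z^d\times\Z^d\mid l\cdot k=0\}.
$$
The operator $-b_J$ is contraction with the vector $l+2Jk$. If $|l+2Jk|^{-1}$ is polynomially bounded for $(l,k)\ne0$, only the origin contributes and $HH_*(\A_J)\cong\Lambda$. The numbers $|l+2Jk|$ are the small denominators of~\cite{C2,N2}.
\ee
\end{example}

\begin{example}
Let $A=C(Y)$, where $V$ acts freely on a compact space~$Y$. Let $I$ be the ideal of $C^\infty(V;\A)$ generated by the functions $x\mapsto a-\alpha_x(a)$. For every point $(x,y)\in V\times Y$ there is $h\in C^\infty(V;\A)$, not vanishing at this point, such that $x_kh\in I$ for all~$k$. For $x\ne0$ this follows from freeness. For $x=0$, since no one-parameter subgroup fixes $y$, we can choose $a_1,\dots,a_d\in\A$ with $(\delta_k(a_l)(y))_{k,l}$ invertible. We then write $a_l-\alpha_x(a_l)=\sum_kx_kh_{kl}(x)$ and take $h=\det(h_{kl})$.

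By compactness it follows that $x_kf\in[\A,V\ltimes\A]$ for compactly supported $f$, and hence for all~$f$. So $\Omega^0=\A$ and $\iota_x=0$. Thus $\Omega$ is the space of differential forms along the orbits, $\dd$ is the de Rham differential, and $b_J$ is a multiple of the Koszul-Brylinski differential~\cite{Br2} of the bracket $\sum J_{kl}\delta_k(a)\delta_l(b)$. The Hochschild homology of $\A_J$ is therefore the Poisson homology along the orbits, and $HP_*(\A_J)$ is the de Rham cohomology along the orbits, graded by parity.
\ee
\end{example}

\begin{example}
Assume $\alpha$ has the Rokhlin property~\cite{Ki}: for every $p\in V$ there is an asymptotically central sequence of unitaries $u_n\in A$ such that $\alpha_x(u_n)-e(p\cdot x)u_n\to0$ locally uniformly in~$x$. Put
$$
w_n=\int\chi(x)e(-p\cdot x)\alpha_x(u_n)dx.
$$
Then $\|w_n-u_n\|\to0$ and the spectrum of $w_n$ lies within distance $2$ of the frequency $p$, so the action is balanced. The sequence $(w_n)$ is bounded in $\A$, and on bounded subsets of $\A$ norm convergence implies convergence in~$\A$.

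Let $X$ be a bimodule such that $w_n^*tw_n\to t$ for all $t\in X$ and all~$p$. For $f\in S(V;X)$ we have
$$
b(w_n^*f\otimes w_n)\to(1-e(-p\cdot x))f.
$$
Hence the functions $e(p\cdot x)$ act trivially on $X^\natural$. Differentiating in $p$, we get $x_k=0$ on~$X^\natural$. Therefore $H_0(\A,X)=X^\natural$ is Hausdorff, and $H_*(\A,X)\cong H_0(\A,X)\otimes\Lambda$.

This applies to $X=\A$. A continuous trace $\varphi$ on $\A$ is the pointwise limit of the bounded traces $\varphi\circ\alpha_{\chi_R}$. So if $A$ has no tracial states, then $\Omega=0$, and all the Hochschild and cyclic groups of all the algebras $\A_J$ vanish. If $A$ has a unique tracial state $\varphi$, then $\Omega=\Lambda$ with zero differentials, and
$$
HH_*(\A_J)\cong\Lambda,\qquad HP_*(\A_J)\cong\Lambda\ \ \text{for all}\ \ J.
$$

In the second case let $M$ be the weak closure of $A$ in the tracial representation, and take $X=L^1(M)$. The dual of $H_0(\A,X)$ is the center of $M$, which is trivial. By Theorem~\ref{tHKR} we get $\dim H^n(\A,M)=\binom dn$. Choose asymptotically commuting sequences $w_n$ and $w_n'$ as above for two vectors $p$ and $p'$. For a $2$-cochain $c$ consider
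$$
\lim_n\varphi\big((w_nw'_n)^*(c(w_n,w'_n)-c(w'_n,w_n))\big).
$$
This limit is zero for coboundaries. For the cocycle $c(a,b)=\sum J_{kl}\delta_k(a)\delta_l(b)$, with $J$ complex and skew-symmetric, it equals $-8\pi^2p\cdot Jp'$. By counting dimensions we conclude that these cocycles represent all of $H^2(\A,M)$. In other words, up to coboundaries with values in $M$, every infinitesimal deformation of $\A$ is a complex linear combination of the first order terms of Rieffel's deformations.
\ee
\end{example}

\bigskip

\begin{thebibliography}{99}

\bibitem{BG} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 493--527.

\bibitem{Br1} J.-L. Brylinski, \emph{Cyclic homology and equivariant theories}, Ann. Inst. Fourier \textbf{37} (1987), no.~4, 15--28.

\bibitem{Br2} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988), 93--114.

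\bibitem{CTY} S. Chakraborty, X. Tang and Y.-J. Yao, \emph{Smooth Connes-Thom isomorphism, cyclic homology, and equivariant quantisation}, arXiv:1907.09051.

\bibitem{C0} A. Connes, \emph{On the cohomology of operator algebras}, J. Funct. Anal. \textbf{28} (1978), 248--253.

\bibitem{C1} A. Connes, \emph{C$^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A599--A604.

\bibitem{C2} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985), 41--144.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem{ENN} G. A. Elliott, T. Natsume and R. Nest, \emph{Cyclic cohomology for one-parameter smooth crossed products}, Acta Math. \textbf{160} (1988), 285--305.

\bibitem{GG} O. Gabriel and M. Grensing, \emph{Six-term exact sequences for smooth generalized crossed products}, arXiv:1111.2154.

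\bibitem{GJ} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{445} (1993), 161--174.

\bibitem{H1} U. Haagerup, \emph{All nuclear C$^*$-algebras are amenable}, Invent. Math. \textbf{74} (1983), 305--319.

\bibitem{H2} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on C$^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{Jo} B. E. Johnson, \emph{Approximate diagonals and cohomology of certain annihilator Banach algebras}, Amer. J. Math. \textbf{94} (1972), 685--698.

\bibitem{Ki} A. Kishimoto, \emph{A Rohlin property for one-parameter automorphism groups}, Comm. Math. Phys. \textbf{179} (1996), 599--622.

\bibitem{Ko} P. Kosenko, \emph{Homological dimensions of smooth crossed products}, arXiv:1905.08400.

\bibitem{Ne} S. Neshveyev, \emph{Smooth crossed products of Rieffel's deformations}, Lett. Math. Phys. \textbf{104} (2014), 361--371.

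\bibitem{N1} R. Nest, \emph{Cyclic cohomology of crossed products with $\Z$}, J. Funct. Anal. \textbf{80} (1988), 235--283.

\bibitem{N2} R. Nest, \emph{Cyclic cohomology of non-commutative tori}, Canad. J. Math. \textbf{40} (1988), 1046--1057.

\bibitem{Pe} D. Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Comm. Math. Phys. \textbf{105} (1986), 123--131.

\bibitem{Ri} M. A. Rieffel, \emph{Deformation quantization for actions of $\R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{Yam} M. Yamashita, \emph{Monodromy of the Gauss-Manin connection for deformation by group cocycles}, arXiv:1207.6687.

\bibitem{Yas} A. Yashinski, \emph{The Gauss-Manin connection and noncommutative tori}, arXiv:1210.4531.

\end{thebibliography}

\end{document}
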